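\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[letterpaper, left=3cm,right=3cm, top=3cm, bottom=3cm]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\inEnd}{{\underline{End}}}
\newcommand{\inHom}{{\underline{Hom}}}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title[A short proof that the very general unipotent radical is large]{A short proof that the Mumford-Tate group of a very general mixed Hodge structure has a large unipotent radical}
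\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a filtered rational vector space and pure Hodge structures on its graded pieces. Eskandari and Murty proved that the Mumford-Tate group of a very general mixed Hodge structure with these data contains every filtered automorphism that is trivial on the associated graded. They assumed that the associated graded is semisimple and satisfies an independence condition. We give a short proof which needs neither assumption. It uses only Deligne's splitting and a computation with the first superdiagonal of a block triangular matrix. The same computation determines the exceptional set exactly.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the result}

Consider a rational mixed Hodge structure $M=(M_\QQ,W_\cdot,F^\cdot)$. Its Mumford-Tate group $G(M)\subset GL(M_\QQ)$ is the group of tensor automorphisms of the functor $X\mapsto X_\QQ$ on the Tannakian category $\langle M\rangle^\otimes$ generated by $M$.\footnote{This group fixes the Hodge tensors of $M$. Theorem \ref{main} bounds $G(M)$ from below, so it also holds if the Mumford-Tate group is taken to be the full stabilizer of those tensors.} It preserves $W_\cdot$. Let $U_0\subset GL(M_\QQ)$ be the group of all automorphisms that preserve $W_\cdot$ and induce the identity on $Gr^WM_\QQ$, and put $U(M)=G(M)\cap U_0$. When $Gr^WM$ is semisimple, for instance when it is polarizable, $U(M)$ is the unipotent radical of $G(M)$. We denote the Lie algebras of $G(M)$, $U_0$ and $U(M)$ by
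\[
\fg(M),\qquad \fn \ = \ W_{-1}End(M_\QQ),\qquad \fu(M) \ = \ \fg(M)\cap\fn .
\]
As in \cite{EM22}, we call $\fu(M)$ {\it large} when $\fu(M)=\fn$, that is, when $U(M)=U_0$.

Now fix a triple
\[
\mu \ = \ (M_\QQ,W_\cdot,\wt{M}).
\]
It consists of a nonzero finite-dimensional rational vector space, a finite increasing filtration on it, and a direct sum $\wt{M}=\bigoplus_n\wt{M}_n$ in which $\wt{M}_n$ is a Hodge structure of weight $n$ on $Gr^W_nM_\QQ$. The mixed Hodge structures $M$ on $(M_\QQ,W_\cdot)$ with $Gr^WM=\wt{M}$ are said to be {\it associated to $\mu$}. They are the complex points of a variety $S(\mu)$, whose definition is recalled in \S \ref{sec: S}. Those for which $\fu(M)$ fails to be large form a subset $D(\mu)$ of $S(\mu)(\CC)$. We shall prove the following:

\begin{mainthm}\label{main}
For every triple $\mu$, the set $D(\mu)$ can be covered by countably many proper Zariski closed subsets of $S(\mu)(\CC)$.
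\end{mainthm}

Eskandari and Murty \cite[Theorem A]{EM22} proved this under two hypotheses:
\begin{itemize}
\item[(i)] $\wt{M}$ is semisimple;
\item[(ii)] no two of the objects $\inHom(\wt{M}_j,\wt{M}_i)$, indexed by the pairs $i<j$, have isomorphic nonzero subobjects.
\end{itemize}
They expected that both could be dropped, and Theorem \ref{main} confirms this. Their Theorem B concerns, for a fixed $p$, the set of $M$ such that $\fu(M)$ does not contain $Hom(M_\QQ/W_pM_\QQ,W_pM_\QQ)$. That set lies in $D(\mu)$, so their Theorem B also follows, again without its hypotheses. Their Theorem C is a separate statement, about families in which $W_pM$ and $M/W_pM$ are fixed, and is not treated here.

\subsection{The method of the proof}

The argument of \cite{EM22} studies the extensions
\[
0 \ \longrightarrow \ W_pM \ \longrightarrow \ M \ \longrightarrow \ M/W_pM \ \longrightarrow \ 0
\]
one at a time. A Tannakian theorem from \cite{EM23}, which is the source of (i) and (ii), translates the problem into one about Hodge classes in certain quotient families. These families are shown to be algebraic by trivializing torsors under unipotent groups, and their Hodge loci are shown to be closed by the Kostant-Rosenlicht theorem. As explained in \cite[\S 1.2]{EM22}, the obstacle to treating all of $\fu(M)$ at once is that $\fn$ is not abelian.

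We avoid these steps by passing to the abelianization $V$ of $\fn$. In block matrices, $V$ is the first superdiagonal, and it carries a Hodge structure that depends only on $\mu$. If $\fu(M)$ is not large, its image $B$ in $V$ is a proper Hodge substructure. The operator that multiplies $\wt{M}_n$ by $n$ has a lift to $\fg(M)_\CC$ given by Deligne's splitting. Being rational, it also has a lift to $\fg(M)$. The two lifts differ by an element of $\fu(M)_\CC$. On the superdiagonal, this says that the matrix defining $M$ is rational modulo $B_\CC$. Thus $M$ satisfies one of countably many nontrivial affine linear conditions.

The ingredients have precedents. That Deligne's splitting defines a torus in $G(M)_\CC$ is classical (see \cite{An92}). The use of lifts of the weight operator to study $\fu(M)$ goes back to Deligne \cite[Appendix]{Jo14}. The weight argument which shows that our closed sets are proper is the one in \cite[\S 4.4]{EM22}. The closest later work is by Eskandari. In \cite{Es25} he studies objects with maximal unipotent radical under an independence condition. In \cite{Es} he describes the depth one part of $\fu(M)$, which is our $B$, in terms of the extensions between consecutive graded pieces, and applies this to maximality of $\fu(M)$.\footnote{This account of \cite{Es} is based on its abstract.} He does so for a filtered object of any neutral Tannakian category in characteristic zero, with no semisimplicity assumption. Propositions \ref{prop: key} and \ref{prop: converse} below should be viewed as a matrix form of such a description for mixed Hodge structures, and we claim no priority for it. What we offer is a direct proof and the deduction of Theorem \ref{main}. No result from the works cited in this paragraph is assumed.

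\subsection{Organization of the paper}
In \S \ref{sec: prelim} we describe $S(\mu)$ by matrices and prove three elementary lemmas. Theorem \ref{main} is proved in \S \ref{sec: proof}. In \S \ref{sec: exact}, which is not needed for the theorem, we show that $D(\mu)$ equals the union of our closed sets and give an example.

\section{The parametrizing space}\label{sec: prelim}

\subsection{Description of $S(\mu)$ by block matrices}\label{sec: S}
Let $w_1<\cdots<w_k$ be the integers $n$ with $\wt{M}_n\neq0$, and put $H_i=\wt{M}_{w_i}$. Choose a splitting of $W_\cdot$ over $\QQ$, and use it to identify $M_\QQ$ with $\wt{M}_\QQ=\bigoplus_i (H_i)_\QQ$. Endomorphisms become $k\times k$ block matrices, whose $(i,j)$ block is a linear map from $H_j$ to $H_i$. Then $\fn$ consists of the strictly upper triangular rational block matrices, and $U_0(\CC)=1+\fn_\CC$. The elements of $\fg(M)$ are block upper triangular, so $\fu(M)$ is an ideal of $\fg(M)$.

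Let $\wt{F}^\cdot$ be the Hodge filtration of $\wt{M}$, and let $F^0U_0$ be its stabilizer in $U_{0,\CC}$. With our identification, the variety defined in \cite[\S 2.1]{EM22} is the homogeneous space
\[
S(\mu) \ = \ U_{0,\CC}/F^0U_0 .
\]
The coset $[g]$ of $g\in U_0(\CC)$ stands for
\[
M_g \ := \ (M_\QQ,\, W_\cdot,\, g\wt{F}^\cdot).
\]
This is a mixed Hodge structure associated to $\mu$, because $g$ is the identity on $Gr^WM_\CC$. Clearly $M_g=M_h$ if and only if $[g]=[h]$. Lemma \ref{lem: splitting} shows in particular that every mixed Hodge structure associated to $\mu$ is some $M_g$.

\subsection{Deligne's splitting}
We use the following standard result (see \cite[1.2.8, 1.2.11]{De71} and \cite[Theorem 2.13]{CKS}). Every mixed Hodge structure $X$ has a decomposition $X_\CC=\bigoplus_{p,q}I^{p,q}(X)$ such that
\[
W_nX_\CC \ = \ \bigoplus_{p+q\leq n}I^{p,q}(X),\qquad F^rX_\CC \ = \ \bigoplus_{p\geq r}I^{p,q}(X),
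\]
and $I^{p,q}(X)$ projects isomorphically onto the $(p,q)$ component of $Gr^W_{p+q}X$. The decomposition is functorial in $X$ and compatible with tensor products.

Let $P$ and $Q$ be the block diagonal endomorphisms of $M_\CC$ that act on the Hodge component $\wt{M}^{p,q}$ by $p$ and by $q$, respectively. Their sum
\[
Y \ := \ P+Q
\]
acts on $H_i$ by $w_i$. In particular, $Y$ is rational.

\begin{lemma}\label{lem: splitting}
Let $M$ be associated to $\mu$. There is $g\in U_0(\CC)$ such that $M=M_g$ and both $gPg^{-1}$ and $gQg^{-1}$ belong to $\fg(M)_\CC$.
\end{lemma}

\begin{proof}
Define $g$ on $\wt{M}^{p,q}$ as the inverse of the projection $I^{p,q}(M)\longrightarrow\wt{M}^{p,q}$. Then $g\in U_0(\CC)$, and $g\wt{F}^\cdot$ is the Hodge filtration of $M$. For $z_1,z_2\in\CC^\times$, multiplication by $z_1^pz_2^q$ on $I^{p,q}(X)$ is a tensor automorphism of the functor $X\mapsto X_\CC$ on $\langle M\rangle^\otimes$, that is, a point of $G(M)(\CC)$. The partial derivatives at $(1,1)$ of its action on $M_\CC$ are $gPg^{-1}$ and $gQg^{-1}$.
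\end{proof}

\subsection{The first superdiagonal}
Set
\[
V \ := \ \bigoplus_{i=1}^{k-1}\inHom(H_{i+1},H_i) \ \subset \ \inEnd(\wt{M}).
\]
This is a direct sum of pure Hodge structures of the negative weights $w_i-w_{i+1}$. Its component $V^{p,q}$ is the subspace of $V_\CC$ on which $\ad P=[P,-]$ acts by $p$ and $\ad Q$ acts by $q$. Let
\[
\sigma \, : \, End(M_\CC) \ \longrightarrow \ V_\CC
\]
be the projection that keeps the $(i,i+1)$ blocks and discards all others. It is defined over $\QQ$.

\begin{lemma}\label{lem: identities}
Let $g,h\in U_0(\CC)$ and $x\in\fn_\CC$, and let $\Delta$ be block diagonal. Then
\begin{itemize}
\item[(a)] $\sigma(gh)=\sigma(g)+\sigma(h)$;
\item[(b)] $g\Delta g^{-1}\in\Delta+\fn_\CC$ and $\sigma(g\Delta g^{-1})=-[\Delta,\sigma(g)]$;
\item[(c)] $\sigma([y,x])=[\Delta,\sigma(x)]$ for every $y\in\Delta+\fn_\CC$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\sigma$ vanishes on block diagonal matrices and on products of two elements of $\fn_\CC$, and it commutes with $\ad\Delta$. This gives (a) and (c). It also gives (b), since $g\Delta g^{-1}=\Delta-[\Delta,g]g^{-1}$ with $[\Delta,g]\in\fn_\CC$ and $g^{-1}\in1+\fn_\CC$.
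\end{proof}

The next lemma is a case of the familiar fact that a nilpotent Lie algebra has no proper subalgebra mapping onto its abelianization. For $d\geq1$, let $\fn_d\subset\fn$ consist of the matrices whose $(i,j)$ block is zero whenever $j-i<d$. Thus $\fn=V_\QQ\oplus\fn_2$, $[\fn,\fn_d]\subset\fn_{d+1}$, and $\fn_d=0$ for $d\geq k$.

\begin{lemma}\label{lem: generation}
If $\fa$ is a Lie subalgebra of $\fn$ with $\sigma(\fa)=V_\QQ$, then $\fa=\fn$.
\end{lemma}

\begin{proof}
For $j\geq i+2$, a rank one linear map $H_j\longrightarrow H_i$ factors through the nonzero space $H_{i+1}$, and is the commutator of its two factors. Hence $\fn_2=[\fn,\fn]$, and the hypothesis reads $\fn=\fa+[\fn,\fn]$. If $\fn=\fa+\fn_d$, as is the case for $d=1$, then
\[
\fn \ = \ \fa+[\fa+\fn_d,\,\fa+\fn_d] \ \subset \ \fa+\fn_{d+1}.
\]
By induction, $\fn=\fa+\fn_k=\fa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec: proof}

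\subsection{Rationality of the superdiagonal modulo the image of $\fu(M)$}

\begin{prop}\label{prop: key}
Let $M$ be associated to $\mu$, and let $g$ be as in Lemma \ref{lem: splitting}. Then $\sigma(\fu(M))$ underlies a Hodge substructure $B$ of $V$, and
\[
\sigma(g) \ \in \ V_\QQ+B_\CC .
\]
\end{prop}

\begin{proof}
Write $\fg=\fg(M)$, $\fu=\fu(M)$ and $B_\QQ=\sigma(\fu)$. The ideal $\fu_\CC$ of $\fg_\CC$ is stable under bracket with $gPg^{-1}$ and $gQg^{-1}$. By Lemma \ref{lem: identities}(b,c), $B_\CC$ is stable under $\ad P$ and $\ad Q$. It is therefore the sum of its intersections with the $V^{p,q}$, which is the first assertion.

We have $gYg^{-1}\in\fg_\CC$ and $gYg^{-1}-Y\in\fn_\CC$, so $Y\in(\fg+\fn)_\CC$. Since $Y$ is rational, it lies in $\fg+\fn$. Choose $y\in\fg$ with $y-Y\in\fn$. Then
\[
y-gYg^{-1} \ \in \ \fg_\CC\cap\fn_\CC \ = \ \fu_\CC .
\]
Applying $\sigma$ and Lemma \ref{lem: identities}(b), we get
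\begin{equation}\label{eq: key}
[Y,\sigma(g)] \ \in \ -\sigma(y)+B_\CC \ \subset \ V_\QQ+B_\CC .
\end{equation}
The operator $\ad Y$ multiplies $\inHom(H_{i+1},H_i)$ by the nonzero integer $w_i-w_{i+1}$. It is thus an automorphism of $V_\CC$ that maps $V_\QQ$ onto $V_\QQ$ and $B_\CC$ onto $B_\CC$. Applying its inverse to Eq. \eqref{eq: key} gives the second assertion.
\end{proof}

\subsection{Conclusion of the proof}\label{sec: conclusion}
By Lemma \ref{lem: identities}(a), $\sigma$ restricts to a homomorphism of algebraic groups $U_{0,\CC}\longrightarrow V_\CC$. It is surjective, since $\sigma(1+x)=x$ for $x\in V_\CC$. It maps $F^0U_0$ into $F^0V_\CC$, since $\wt{F}^\cdot$ is the direct sum of the Hodge filtrations of the $H_i$. Hence it induces a surjective morphism of varieties
\[
e \, : \, S(\mu) \ \longrightarrow \ V_\CC/F^0V_\CC .
\]
For a Hodge substructure $B\subsetneq V$ and a vector $v\in V_\QQ$, set
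\[
Z(B,v) \ := \ \{\,[g]\in S(\mu)(\CC) \, : \, \sigma(g)\in v+B_\CC+F^0V_\CC\,\}.
\]
There are countably many pairs $(B,v)$. Each $Z(B,v)$ is the preimage under $e$ of an affine subspace, and so is Zariski closed.

If $Z(B,v)$ were all of $S(\mu)(\CC)$, surjectivity of $e$ would give $B_\CC+F^0V_\CC=V_\CC$. Every Hodge type $(p,q)$ of $V/B$ would then have $p\geq0$, and by Hodge symmetry also $q\geq0$. This is impossible, as $V/B$ is nonzero and its weights are negative. So each $Z(B,v)$ is a proper subset.

Finally, let $M\in D(\mu)$, and take $g$ and $B$ as in Proposition \ref{prop: key}. Lemma \ref{lem: generation} gives $B\neq V$, and the proposition gives $[g]\in Z(B,v)$ for some $v\in V_\QQ$. Therefore
\begin{equation}\label{eq: cover}
D(\mu) \ \subset \ \bigcup_{B\subsetneq V}\ \bigcup_{v\in V_\QQ} Z(B,v),
\end{equation}
which proves Theorem \ref{main}. \qed

\section{The exceptional set}\label{sec: exact}

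\subsection{The reverse inclusion}

\begin{prop}\label{prop: converse}
If $[g]\in Z(B,v)$, then $\sigma(\fu(M_g))\subset B_\QQ$. Consequently, the inclusion in Eq. \eqref{eq: cover} is an equality.
\end{prop}

\begin{proof}
Replacing $g$ by $g(1+f)$ for a suitable $f\in F^0V_\CC$ does not change $[g]$, and lets us assume that $\sigma(g)\in v+B_\CC$. Put
\[
\fb \ = \ B_\QQ\oplus\fn_2,\qquad y \ = \ Y-[Y,v],\qquad \wt{\fc} \ = \ \QQ Y\oplus\fb,\qquad \fc \ = \ \QQ y\oplus\fb .
\]
Conjugation by $g$ is trivial on $(\fn/\fn_2)_\CC$, so it preserves $\fb_\CC$. By Lemma \ref{lem: identities}(b), it sends $Y$ into $y+\fb_\CC$. It therefore maps $\wt{\fc}_\CC$ onto $\fc_\CC$. It also carries the two filtrations of $\inEnd(\wt{M})$ to those of $\inEnd(M_g)$, and is the identity on $Gr^WEnd(M_\CC)$.

Give $\wt{\fc}$ and $\fc$ the filtrations induced from $\inEnd(\wt{M})$ and $\inEnd(M_g)$, respectively. By the above, $Gr^W_n\wt{\fc}$ and $Gr^W_n\fc$ are the same rational subspace of $Gr^W_nEnd(M_\QQ)$, with the same Hodge filtration. Since $\wt{\fc}$ is a subobject of $\inEnd(\wt{M})$, this is a Hodge structure of weight $n$. Hence $\fc$ is a subobject of $\inEnd(M_g)$, and so is stable under bracket with $\fg(M_g)$.

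For $x\in\fu(M_g)$ we now have $[y,x]\in\fc\cap\fn=\fb$. Lemma \ref{lem: identities}(c) gives $[Y,\sigma(x)]\in B_\QQ$, whence $\sigma(x)\in B_\QQ$. As $B\neq V$, it follows that $\fu(M_g)$ is not large.
\end{proof}

\subsection{An example}
Take $\wt{M}=\QQ(k-1)\oplus\cdots\oplus\QQ(1)\oplus\QQ(0)$ with $k\geq3$, so that hypothesis (ii) of \cite[Theorem A]{EM22} fails. Here $V=\QQ(1)^{k-1}$. Thus $F^0V_\CC=0$, and every rational subspace of $V$ is a Hodge substructure. Choose a rational basis vector in each $H_i$ and write $g=(g_{ij})$. By Proposition \ref{prop: converse}, $[g]\in D(\mu)$ exactly when some nonzero rational linear form on $V$ takes a rational value at $\sigma(g)$. In other words, $\fu(M_g)$ is large if and only if the numbers
\[
1,\ g_{12},\ g_{23},\ \ldots,\ g_{k-1,k}
\]
are linearly independent over $\QQ$.

\begin{thebibliography}{EM23}

\bibitem[An92]{An92} Y. Andr\'e, {\it Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

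\bibitem[CKS]{CKS} E. Cattani, A. Kaplan and W. Schmid, {\it Degeneration of Hodge structures}, Ann. of Math. (2) 123 (1986), 457--535.

\bibitem[De71]{De71} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Es25]{Es25} P. Eskandari, {\it On blended extensions in filtered abelian categories and motives with maximal unipotent radicals}, Doc. Math., published online 2025, DOI 10.4171/DM/1052; arXiv:2307.15487.

\bibitem[Es]{Es} P. Eskandari, {\it Depth one part of Tannakian groups of filtrations}, preprint, \url{https://newion.uwinnipeg.ca/~peskandari/Depth_1_part_tannakian_groups_of_filtrations.pdf}.

\bibitem[EM22]{EM22} P. Eskandari and V. K. Murty, {\it The unipotent radical of the Mumford-Tate group of a very general mixed Hodge structure with a fixed associated graded}, arXiv:2201.05713 (2022).

\bibitem[EM23]{EM23} P. Eskandari and V. K. Murty, {\it On unipotent radicals of motivic Galois groups}, Algebra Number Theory 17 (2023), no. 1, DOI 10.2140/ant.2023.17.165.

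\bibitem[Jo14]{Jo14} P. Jossen, {\it On the Mumford-Tate conjecture for 1-motives}, with an appendix by P. Deligne, Invent. Math. 195 (2014), 393--439.

\end{thebibliography}

\end{document}
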